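\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem{dsc}[thm]{Discussion}
\newtheorem{clm}{Claim}[thm]

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\ind}{\perp}
\newcommand{\nind}{\not\perp}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Cliques and metric spaces]{Cliques and metric spaces -- order properties and generic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two Fra\"\i ss\'e classes, one of graphs with distinguished cliques and one of metric spaces with distinguished Lipschitz maps. The first gives an $\omega$-categorical $NSOP_4$ theory in which Conant-independence is not symmetric. The second gives, for every $n\ge1$, an $\omega$-categorical $NSOP_{2^{n+1}+1}$ theory in which $n$-$\eth$-independence is neither symmetric nor transitive. This answers negatively Mutchnik's questions whether these levels of the $SOP_m$ hierarchy are characterized by the corresponding independence relations.
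\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper is about two classes of finite structures and the theories of their Fra\"\i ss\'e limits. A structure in the first class is a graph whose vertices are partitioned into fibres, with at most one edge between any two fibres, together with a family of cliques. A structure in the second is a bounded metric space together with a family of Lipschitz maps into star-shaped graphs. Both classes have canonical amalgams, and both limits are $\omega$-categorical with quantifier elimination.

Their interest comes from the search for a structure theory for Shelah's $SOP_m$ hierarchy \cite{Sh500}. A theory is simple exactly when forking is symmetric \cite{Kim}, and it is $NSOP_1$ exactly when Kim-independence is symmetric over models \cite{KR}. By theorems of Mutchnik \cite{Mu1} and Chernikov \cite{Ch}, the classes $NSOP_1$, $NSOP_2$ and $NSOP_3$ coincide. So the next class for which one wants such a characterization is $NSOP_4$. Mutchnik \cite{Mu2} proposed a candidate, Conant-independence, based on the strong Kim-dividing of Kaplan, Ramsey and Shelah \cite{KRS}. In \cite{Mu3} he proposed candidates for infinitely many further levels. Here are the definitions. We work in a monster model $\Mon$, and $M,N$ denote small elementary submodels.

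\begin{dfn}\label{dfn_main}
\begin{enumerate}
\item For $m\ge3$, a theory is $NSOP_m$ if for every formula $\varphi$ and every sequence $\seq{a_i:i<\omega}$ with $\varphi(a_i,a_j)$ for $i<j$, there are $b_i$ $(i\in\mathbb Z/m)$ with $\varphi(b_i,b_{i+1})$ for all $i$.

\item An \emph{invariant Morley sequence} over $M$ is a sequence $\seq{b_i:i<\omega}$ with $b_i\models q|Mb_{<i}$, for some global $M$-invariant type $q$. A formula $\varphi(z,b)$ \emph{Conant-divides} over $M$ if $\{\varphi(z,b_i):i<\omega\}$ is inconsistent for \emph{every} invariant Morley sequence over $M$ in $\tp(b/M)$.

\item A formula or partial type \emph{Conant-forks} over $M$ if it implies a finite disjunction of formulas which Conant-divide over $M$. We write $a\ind^C_Mb$ (\emph{Conant-independence}) if $\tp(a/Mb)$ does not Conant-fork over $M$.

\item Define $\ind^k$ (\emph{$k$-$\eth$-independence}) by induction. For $k=0$ use ordinary dividing and forking. A \emph{$k$-Morley sequence} over $M$ is an $M$-indiscernible sequence with $b_i\ind^k_Mb_{<i}$. Replacing invariant Morley sequences by $k$-Morley sequences in (2) and (3) defines $(k+1)$-$\eth$-dividing, $(k+1)$-$\eth$-forking and $\ind^{k+1}$.

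\item A relation $\ind$ is \emph{right transitive} if, for $M\prec N\prec N'$, the relations $a\ind_MN$ and $a\ind_NN'$ imply $a\ind_MN'$. It is \emph{left transitive} if $N\ind_Ma$ and $N'\ind_Na$ imply $N'\ind_Ma$.
\end{enumerate}
\end{dfn}

\begin{rmk}\label{rmk_basic}
\begin{enumerate}
\item These relations are invariant, monotone and of finite character. A partial type which does not fork, in any of these senses, has a completion with the same property over any larger set.

\item If $\tp(a/Mb)$ has a global $M$-invariant extension, then $a\ind^k_Mb$ for every $k$. Indeed, if this holds for $k$, then invariant Morley sequences are $k$-Morley. Such sequences exist in every type over $M$, so $(k+1)$-$\eth$-dividing implies dividing, and the assertion follows for $k+1$.

\item Our definition of Conant-independence is that of \cite{Mu2}. We do not consider the variant with coheirs used in \cite{Mu1}.
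\end{enumerate}
\end{rmk}

Mutchnik proved in \cite{Mu2} that a theory in which Conant-independence is symmetric is $NSOP_4$. He verified symmetry for a range of $NSOP_4$ theories, among them Conant's examples of free amalgamation theories \cite{Co1}. There the proof uses an invariant Morley sequence which \emph{witnesses} Conant-dividing, in the sense that every formula inconsistent along it Conant-divides. The general case was left open.

\begin{qst}[\cite{Mu2}]\label{qst_conant}
Is Conant-independence symmetric in every $NSOP_4$ theory? In such a theory, does every type over a model have an invariant Morley sequence witnessing Conant-dividing?
\end{qst}

In \cite{Mu3} he proved that symmetry or transitivity of $\ind^n$ implies $NSOP_{2^{n+1}+1}$, and that both properties hold in the classical examples of $NSOP_{2^{n+1}+1}$ theories. Again the converse was left open.

\begin{qst}[\cite{Mu3}]\label{qst_eth}
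Let $n\ge1$. Is $NSOP_{2^{n+1}+1}$ equivalent to symmetry, or to transitivity, of $\ind^n$?
\end{qst}

We answer all parts of both questions negatively. Section 2 deals with Question~\ref{qst_conant}, and Section 3 with Question~\ref{qst_eth} for every $n$. We know of no earlier counterexample to either.

To place our theories in the hierarchy we use the idea by which Shelah and Usvyatsov \cite{ShUs} proved that the class of groups is $NSOP_4$. They take the subgroups generated by pairs from an indiscernible sequence, glue four of them into a square, and show that no side collapses. Our structures are chosen so that this gluing succeeds although they contain an obstruction to genericity. In Section 3 we combine it with a count of steps through the triangle inequality, as in the treatment of Banach spaces in \cite{ShUs} and of homogeneous metric spaces in \cite{Co2}. The fibres are a form of Shelah's parametrized equivalence relations. That forbidden configurations can create algebraic closure is familiar from Cherlin, Shelah and Shi \cite{CSS}.

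We now collect what is common to the two examples. Our languages are finite and many-sorted, and contain partial functions. Formally, each sort has a constant serving as the value ``undefined'', which we suppress. Substructures are closed under the functions. We use the following standard form of Fra\"\i ss\'e's theorem; see \cite[Sections 7.1 and 7.4]{Ho}.

\begin{fct}\label{fct_fraisse}
Let $\mathcal K$ be a universally axiomatized, uniformly locally finite class in a finite language, whose finite members have joint embedding and amalgamation. The theory of their Fra\"\i ss\'e limit is $\omega$-categorical and eliminates quantifiers. If $A$ is a small substructure of its monster model $\Mon$ and $A\subseteq D\in\mathcal K$ with $D$ small, then $D$ embeds into $\Mon$ over $A$.
\end{fct}

In particular, a tuple in an extension of $\Mon$ belonging to $\mathcal K$ determines a complete global type. The next fact is the usual pigeonhole argument for nonforking.

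\begin{fct}\label{fct_nonfork}
Let $\Sigma(z,b)$ be a partial type over $Mb$. Suppose that for every small tuple $c$ extending $b$ there is an invariant Morley sequence $\seq{c_i:i<\omega}$ in $\tp(c/M)$ such that $\bigcup_i\Sigma(z,b_i)$ is consistent, where $b_i\subseteq c_i$ corresponds to $b$. Then $\Sigma(z,b)$ does not Conant-fork over $M$. The same holds for $k$-Morley sequences and $(k+1)$-$\eth$-forking.
\end{fct}
\begin{proof}
Suppose $\Sigma(z,b)$ implies a finite disjunction, and let $c$ consist of $b$ and all parameters of the disjunction. A realization of $\bigcup_i\Sigma(z,b_i)$ satisfies the $i$-th copy of one fixed disjunct for infinitely many $i$. By indiscernibility, all the copies of this disjunct are jointly consistent. So it does not divide in the relevant sense.
\end{proof}

Finally we describe the gluing. Let $\mathcal K$ be as in Fact~\ref{fct_fraisse}, let $\seq{a_i:i\in\mathbb Q}$ be indiscernible, and let $H$ be the substructure it generates. The group $G=\Aut(\mathbb Q,<)$ acts on $H$ by $ga_i=a_{g(i)}$. For finite $s\subseteq\mathbb Q$, let $G_s$ be the pointwise stabilizer of $s$, and let $H_s$ be the substructure of elements fixed by $G_s$.

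\begin{fct}\label{fct_support}
$H_s\cap H_t=H_{s\cap t}$.
\end{fct}
\begin{proof}
Let $c\in H_s\cap H_t$ and $i\in s\setminus t$. It is enough to show that $c\in H_{s\setminus\{i\}}$. For $g\in G_{s\setminus\{i\}}$, the element $gc$ depends only on $j=g(i)$; call it $c(j)$. Here $j$ ranges over an open interval, on whose increasing pairs $G_{s\setminus\{i\}}$ acts transitively. Some $g$ fixing $(s\setminus\{i\})\cup t$ moves $i$, so $c(j)=c(i)$ for some $j\ne i$. By transitivity, $c(j)$ is constant.
\end{proof}

So each $c\in H$ has a \emph{support} $\supp c$, the least $s$ with $c\in H_s$. The support of a value of a function is contained in the union of the supports of the arguments.

\begin{dfn}\label{dfn_gon}
For $m\ge4$, the \emph{$m$-gon} of the sequence is the set $K$ obtained from $\bigcup_{i\in\mathbb Z}H_{\{i,i+1\}}$ by identifying elements which differ by a power of the shift $i\mapsto i+m$. Write $K_\emptyset$, $K_i$, $K_{i,i+1}$ $(i\in\mathbb Z/m)$ for the images of $H_\emptyset$, $H_{\{i\}}$, $H_{\{i,i+1\}}$. The $K_{i,i+1}$ are the \emph{sides} of $K$. Supports in $K$ are taken modulo $m$.
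\end{dfn}

By Fact~\ref{fct_support}, each side is a copy of the structure $H_{\{0,1\}}$. Two adjacent sides meet in a common substructure $K_i$, and two nonadjacent sides meet in $K_\emptyset$. Moreover, the quotient map is injective on the union of any $m-1$ consecutive structures $H_{\{i,i+1\}}$, since the indices involved are distinct modulo $m$. Thus any collection of at most $m-1$ sides can be \emph{lifted} injectively to $H$, preserving the structure of each of these sides.

\begin{cor}\label{cor_gon}
Suppose that every $m$-gon can be made into a member of $\mathcal K$ in which each side is a substructure. Then the theory of the limit is $NSOP_m$.
\end{cor}
\begin{proof}
The sequence in Definition~\ref{dfn_main}(1) may be taken indiscernible and indexed by $\mathbb Q$. Embed its $m$-gon into $\Mon$, and let $b_i$ be the image of $a_i$. By quantifier elimination, $\tp(b_ib_{i+1})=\tp(a_0a_1)$ for all $i\in\mathbb Z/m$.
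\end{proof}

\section{Cliques}

\begin{dfn}
A \emph{configuration} has three sorts, whose elements are called \emph{points}, \emph{fibres} and \emph{cliques}. There is a map $\pi$ from points to fibres, a graph $\sim$ on the points, and an incidence relation $b\in x$ between points and cliques. We say that $b$ is a point of the fibre $\pi(b)$. The axioms are:
\begin{itemize}
\item[(C1)] There is no edge inside a fibre, and there is at most one edge between any two fibres.
\item[(C2)] Any two distinct points of a clique are adjacent.
\end{itemize}
A clique need not be determined by its points. Two cliques \emph{split} at a fibre $p$ if they contain distinct points of $p$.
\end{dfn}

A clique contains at most one point of each fibre. If two cliques both meet two distinct fibres, then both contain the unique edge between these fibres. Hence
\begin{equation}\label{eq_split}
\text{two cliques which split at $p$ meet no other common fibre.}
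\end{equation}
Besides $\pi$, we put three partial functions in the language. They give the end in $p$ of the edge between $p$ and $p'$, the point of $x$ in $p$, and the fibre at which $x$ and $x'$ split.

No function produces cliques. So a configuration generated by $k$ elements has at most $k$ cliques and at most $k+k^2$ fibres. Each of its points is a generator, or is given by two fibres, or by a clique and a fibre. The class is therefore uniformly locally finite.

\begin{prp}\label{prp_amalg}
Let $A_1,A_2$ be configurations meeting in a common substructure $A_0$. Form their union, and join $b_1\in A_1\setminus A_0$ to $b_2\in A_2\setminus A_0$ whenever these points lie in a common clique. The result, $A_1\otimes_{A_0}A_2$, is a configuration with substructures $A_1$ and $A_2$.
\end{prp}
\begin{proof}
Axiom (C2) holds by construction. An edge of $A_i$ between two fibres of $A_0$ belongs to $A_0$, so the old edges satisfy (C1).

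A new edge $b_1b_2$ comes from a clique $x\in A_0$. The fibre $p_i=\pi(b_i)$ is not in $A_0$, since otherwise $A_0$ would contain the point $b_i$ of $x$ in $p_i$. So $p_1\ne p_2$, and no old edge joins these fibres. Two cliques of $A_0$ cannot split at $p_i$, again because $p_i\notin A_0$. So all cliques of $A_0$ meeting $p_1$ and $p_2$ give the same edge. This proves (C1).

No new edge joins two fibres of $A_1$. Hence if a function with arguments in $A_1$ had a value in $A_2\setminus A_0$, this would be witnessed by relations of $A_2$, and the arguments would lie in $A_0$. That is impossible, as $A_0$ is a substructure of $A_2$. So $A_1$ is a substructure, and likewise $A_2$.
\end{proof}

\begin{ntn}
Taking $A_0$ empty gives joint embedding, so Fact~\ref{fct_fraisse} applies. Let $T$ be the resulting theory. In this section $\Mon$ is its monster model.
\end{ntn}

\begin{dsc}
By \eqref{eq_split}, a certain cycle $x,p,x',p'$ of length four is forbidden, and one might expect this to give $SOP_4$. It does not, because the fibre $p$ at which the cliques split is determined by $x$ and $x'$. If these come from opposite corners of a square, then $p$ cannot depend on a third corner. This is the last case of Claim~\ref{clm_split} below.
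\end{dsc}

\begin{thm}\label{thm_nsop4}
$T$ is $NSOP_4$.
\end{thm}
\begin{proof}
Let $K$ be the $4$-gon of an indiscernible sequence. Let $\pi$ and the incidence relation on $K$ be the unions of those of the sides. Join two distinct points if they are adjacent in some side or lie in a common clique. We verify the hypothesis of Corollary~\ref{cor_gon}.

Every clique of $H$ is a coordinate of some $a_i$, so its support has at most one element. Since two sides meet in a common substructure, we also have:
\begin{equation}\label{eq_inc}
\text{if $b\in x$, then this incidence occurs in every side containing $x$ and $\pi(b)$.}
\end{equation}

\begin{clm}\label{clm_edge}
If the fibres $p,p'$, possibly equal, lie in a side $S$, then every edge of $K$ between them is an edge of $S$.
\end{clm}
\begin{proof}
Say $S=K_{0,1}$. Suppose first that the edge belongs to a side $S'$. Then $p\ne p'$, and both fibres lie in the substructure $S\cap S'$, which therefore contains the edge.

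Otherwise its ends lie in a clique $x$. If $x\in S$, apply \eqref{eq_inc} and (C2). If not, $x$ has support $\{2\}$ or $\{3\}$, say $\{2\}$. Then
\[
p,p'\in K_{0,1}\cap(K_{1,2}\cup K_{2,3})=K_1 .
\]
By \eqref{eq_inc} the edge belongs to $K_{1,2}$, and the first case applies.
\end{proof}

\begin{clm}\label{clm_split}
If $x,x'$ split at $p$ in $K$, then they meet no other common fibre, and $\supp p\subseteq\supp x\cup\supp x'$.
\end{clm}
\begin{proof}
Let $p'$ be any fibre met by both cliques. It suffices to find at most three sides which together contain the incidences of $x,x'$ with points of $p,p'$. We can then lift these sides to $H$. There \eqref{eq_split} gives $p'=p$, and $p$ is the value of a function at $(x,x')$.

If both supports are empty, take a side containing $p$ and a side containing $p'$, and use \eqref{eq_inc}. If exactly one is empty, say that of $x'$, the two sides containing $x$ suffice, again by \eqref{eq_inc}. If the supports are equal or adjacent singletons, then at most three sides contain $x$ or $x'$.

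There remains the case of opposite supports, say $\{0\}$ and $\{2\}$. Then
\[
p,p'\in(K_{3,0}\cup K_{0,1})\cap(K_{1,2}\cup K_{2,3})=K_1\cup K_3 .
\]
Say $p\in K_1$. By \eqref{eq_inc}, the splitting at $p$ is visible in $K_{0,1}\cup K_{1,2}$. Lifting these two sides gives $\supp p\subseteq\{1\}\cap\{0,2\}=\emptyset$. Hence $p$ and $p'$ both lie in $K_1$ or both lie in $K_3$, and the two sides at that corner suffice.
\end{proof}

Axiom (C2) holds by definition. By Claim~\ref{clm_edge}, there is no edge inside a fibre, and there is at most one edge between fibres lying in a common side. Suppose two distinct edges join fibres $p,p'$ which lie in no common side. Both come from cliques. These cliques split at one of $p,p'$ and meet the other, contrary to Claim~\ref{clm_split}. So (C1) holds.

Finally, Claim~\ref{clm_edge} and \eqref{eq_inc} show that $K$ induces the original relations on each side. Together with Claim~\ref{clm_split}, they show that each side is closed under the three partial functions.
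\end{proof}

The reason for the asymmetry is that the points of a Morley sequence cannot lie in one clique, whereas the cliques of a Morley sequence can pass through one point.

\begin{thm}\label{thm_asym}
For every $M\models T$ there are a point $b$ and a clique $x$ such that
\[
b\ind^C_Mx\qquad\text{and}\qquad x\nind^C_Mb .
\]
The same holds for $\ind^1$.
\end{thm}
\begin{proof}
Extend $M$ by a fibre $p$, a point $b$ of $p$, and a clique $x$. Let $b\in x$ be the only new incidence, and add no edges. Embed this configuration into $\Mon$ over $M$. Note that $M\cup\{x\}$ is a substructure in which $x$ has no points.

\begin{clm}
The formula $b\in z$ is inconsistent along every $0$-Morley sequence in $\tp(b/M)$.
\end{clm}
\begin{proof}
Extend $M\cup\{p,b\}$ by infinitely many points of $p$, with no edges or incidences. This gives an $M$-indiscernible sequence in $\tp(b/M)$. By (C1), no point is adjacent to two of its terms. So the formula $y\sim b$ divides over $M$, as does $y=b$.

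Consequently, the first two terms of a $0$-Morley sequence in $\tp(b/M)$ are distinct and nonadjacent. By (C2), no clique contains both.
\end{proof}

Invariant Morley sequences are $0$-Morley, so $x\nind^C_Mb$ and $x\nind^1_Mb$. For the other direction, by Fact~\ref{fct_nonfork}, it is enough to prove the following. Put $\Sigma(y,x)=\tp(b/Mx)$.

\begin{clm}
For every small tuple $c$ containing $x$, there is an invariant Morley sequence $\seq{c_i:i<\omega}$ in $\tp(c/M)$ such that $\bigcup_i\Sigma(y,x_i)$ is consistent.
\end{clm}
\begin{proof}
Let $C'$ be a copy over $M$ of the substructure generated by $Mc$, with $C'\cap\Mon=M$. Write $c',x'$ for the copies of $c,x$, and let $q$ be the global type of $c'$ in $C'\otimes_M\Mon$. Every automorphism of $\Mon$ over $M$ extends to this amalgam by the identity on $C'$. So $q$ is $M$-invariant.

All points of $x'$ lie in fibres of $C'\setminus M$, and no clique of $\Mon\setminus M$ meets such a fibre. Nor does $x'$ split with a clique of $M$, since $M\cup\{x'\}$ is a substructure of $C'$. So $x'$ splits with no clique of $\Mon$.

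Let $\seq{c_i:i<\omega}$ be a Morley sequence of $q$ over $M$. By the above, the $x_i$ are distinct, and $E=M\cup\{x_i:i<\omega\}$ is a substructure in which they have no points. Extend $E$ by a fibre $p^*$ and one point $b^*$ of $p^*$, belonging to exactly the cliques $x_i$ and having no neighbours. This is a configuration, and $E$ is a substructure, because no two cliques split at $p^*$. Each $M\cup\{x_i,p^*,b^*\}$ is a substructure isomorphic over $M$ to $M\cup\{x,p,b\}$. After embedding into $\Mon$ over $E$, the point $b^*$ realizes every $\Sigma(y,x_i)$.
\end{proof}
This proves the theorem.
\end{proof}

\begin{rmk}
The level $NSOP_4$ cannot be lowered. An $NSOP_3$ theory is $NSOP_1$ by \cite{Ch} and \cite{Mu1}. In an $NSOP_1$ theory, Kim's lemma identifies Conant-independence with Kim-independence, which is symmetric \cite{KR}. In particular, $T$ has $SOP_3$.
\end{rmk}

The second half of Question~\ref{qst_conant} also fails in $T$.

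\begin{thm}\label{thm_witness}
For every $M\models T$ there is a type over $M$ in which no invariant Morley sequence witnesses Conant-dividing.
\end{thm}
\begin{proof}
Choose points $c^0,c^1\in M$ in different fibres. Extend $M$ by a fibre $p$ with two points $b^0,b^1$, adding only the edges $b^0\sim c^0$ and $b^1\sim c^1$ and no incidences. We use the type $\tp(b^0b^1/M)$ and the two formulas $b^0\in z$ and $b^1\in z$.

In an invariant Morley sequence $\seq{b^0_ib^1_i:i<\omega}$ the copies of $p$ are distinct. If both formulas were consistent along it, then $b^0_0\sim b^0_1$ and $b^1_0\sim b^1_1$, contrary to (C1). So it remains to show that neither formula Conant-divides.

Fix $k\in\{0,1\}$. Extend $\Mon$ by new copies of $p,b^0,b^1$, related to $M$ as above. In addition, join the copy of $b^k$ to every point $d\in\Mon$ such that $d\sim c^k$ and $\pi(d)\notin M$. Each fibre contains at most one such $d$, so this is a configuration with substructure $\Mon$. It defines an $M$-invariant global extension of $\tp(b^0b^1/M)$.

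In a Morley sequence of this extension, the points $b^k_i$ are pairwise adjacent. These points and their fibres form a substructure with no cliques, and we can extend it by a clique containing all of them. Thus $\{b^k_i\in z:i<\omega\}$ is consistent.
\end{proof}

\section{Metric spaces}

Fix $n\ge1$ and put $r=2^n$. We want a theory in which a ball of radius $r$ divides when its centre is of one kind, and does not fork when its centre is of another kind. Each step in the definition of $\ind^n$ then halves the radius. The constants below are chosen so that polygons with $2r+1$ sides can still be glued.

\begin{dfn}
The \emph{hedgehog} $S(L)$ with set of legs $L$ is the following graph. Its vertices are a centre $o$ and the pairs $(b,k)$ with $b\in L$ and $1\le k\le r+1$. We join $(b,k)$ to $(b,k+1)$, and we join any two distinct vertices among $o$ and the $(b,1)$. The vertex $(b,k)$ has \emph{height} $k$ on the leg $b$, and the vertices $(b,r+1)$ are the \emph{tips}. The path metric is denoted by $\rho$.
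\end{dfn}

For $b\ne b'$ we have $\rho((b,k),(b',k'))=k+k'-1$. It follows that
\begin{equation}\label{eq_rho}
\rho(u,v)\le 2r+1-e,\quad\text{where $e\in\{0,1,2\}$ counts the non-tips among $u,v$.}
\end{equation}
We need a version of McShane's extension formula for hedgehogs.

\begin{fct}\label{fct_ext}
Let $\delta$ be a metric on $Z$ with values in $\mathbb N\cup\{\infty\}$, and let $Z_0\subseteq Z$. Every $1$-Lipschitz map $f:Z_0\to S(L)$ has a canonical $1$-Lipschitz extension to $Z$ which sends no point of $Z\setminus Z_0$ to a tip.
\end{fct}
\begin{proof}
Let $h_b(v)$ be the height of $v$ if $v$ is on the leg $b$, and $0$ otherwise. This is a $1$-Lipschitz function on $S(L)$. Put
\[
g_b(z)=\max\bigl(\{0\}\cup\{h_b(f(y))-\delta(z,y):y\in Z_0\}\bigr).
\]
Then $g_b$ is $1$-Lipschitz, extends $h_b\circ f$, and is at most $r$ outside $Z_0$. Suppose $b\ne b'$, and $g_b(z)$, $g_{b'}(z')$ are positive and attained at $y$, $y'$. Then
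\[
g_b(z)+g_{b'}(z')-1=\rho(f(y),f(y'))-\delta(z,y)-\delta(z',y')\le\delta(z,z').
\]
In particular $z\ne z'$. So for each $z$, at most one $g_b(z)$ is positive. Send $z$ to $(b,g_b(z))$ if there is such a $b$, and to $o$ otherwise. The displayed inequality is the Lipschitz condition for images on different legs. In the other cases it follows from the Lipschitz condition for $g_b$.
\end{proof}

\begin{dfn}
A \emph{space} has three sorts, whose elements are called \emph{points}, \emph{maps} and \emph{legs}. There is a function $\pi$ from legs to maps. Each map $p$ assigns to each point $y$ a vertex $p(y)\in S(\pi^{-1}(p))$. We require:
\begin{itemize}
\item[(S1)] The points carry a metric $d$ with values in $\{0,1,\dots,2r\}$.
\item[(S2)] If $d(y,y')<2r$, then $\rho(p(y),p(y'))\le d(y,y')$ for every map $p$.
\item[(S3)] For each point $y$, there is at most one map $p$ such that $p(y)$ is a tip.
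\end{itemize}
\end{dfn}

The language has relations for the distances and for the height of $p(y)$. Its functions are $\pi$, the partial function giving the leg of $p(y)$, and the partial function $\tau$ giving the map in (S3). No function produces points, and the maps in a generated substructure are generators or values of $\pi$ or $\tau$ at generators. So the class is uniformly locally finite.

All our gluings follow one pattern. We are given spaces, called \emph{pieces}, any two of which meet in a common substructure. We may also be given \emph{links}, which are pairs of distinct points with prescribed positive integer lengths. A \emph{step} is a link, or a pair of distinct points of one piece at distance less than $2r$, with that distance as its length. A \emph{walk} is a finite sequence of consecutive steps, and its length is the sum of their lengths.

\begin{prp}\label{prp_glue}
Assume the following.
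\begin{itemize}
\item[(a)] A walk between two points of a piece has length at least their distance in that piece.
\item[(b)] If each of the points $y,y'$ shares a piece with the map $p$, then a walk from $y$ to $y'$ has length at least $\rho(p(y),p(y'))$.
\end{itemize}
Then the union of the pieces is canonically a space in which every piece is a substructure, and the ends of each link are at distance at most its length.
\end{prp}
\begin{proof}
Let $\delta(y,y')$ be the least length of a walk from $y$ to $y'$, or $\infty$ if there is none, and put $d=\min(\delta,2r)$. By (a), $d$ extends the metric of every piece. By (b), each map is $1$-Lipschitz for $\delta$ where it is already defined. Extend it by Fact~\ref{fct_ext}. This gives (S1) and (S2).

The extension creates no new values at tips. If $p(y)$ is a tip in one piece, then every piece containing $y$ contains $p$, because intersections of pieces are closed under $\tau$. This gives (S3), and shows that the pieces are closed under $\tau$. They are clearly closed under the other functions.
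\end{proof}

\begin{dfn}
Let $A_0$ be a substructure of a space $A$. A point $v\in A\setminus A_0$ is \emph{remote} over $A_0$ if it is at distance $2r$ from every point of $A_0$, and $p(v)=o$ for every map $p\in A_0$.

Let $1\le t\le r$ be an integer. A set $V$ of remote points is \emph{$t$-admissible} over $A_0$ if
\[
d(v,v')\le2t\quad\text{and}\quad\rho(p(v),p(v'))\le2t
\]
for all $v,v'\in V$ and all maps $p\in A$. For $t<r$, the second inequality follows from the first by (S2).
\end{dfn}

\begin{prp}\label{prp_link}
Let the spaces $A_1,A_2$ meet in a common substructure $A_0$, and let $V_i\subseteq A_i$ be $t$-admissible over $A_0$. Then $A_1\cup A_2$ is canonically a space, with substructures $A_1$ and $A_2$, in which $d(v_1,v_2)\le t$ for all $v_1\in V_1$ and $v_2\in V_2$.
\end{prp}
\begin{proof}
Take the pairs in $V_1\times V_2$ as links of length $t$. For a map $p\in A_0$, condition (b) holds step by step, since both ends of a link are sent to $o$. By symmetry, it remains to prove (a) for $A_1$, and (b) for a map $p\in A_1\setminus A_0$.

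Cut a walk between points of $A_1$ at each visit to $A_1$. It suffices to show that each resulting segment, with ends $y,y'$, has length at least $d(y,y')$ and at least $\rho(p(y),p(y'))$. This is clear for a single step inside $A_1$. Any other segment has its interior in $A_2\setminus A_0$, and only its first and last steps can be links.

If neither is a link, the segment lies in $A_2$ and $y,y'\in A_0$, so its length is at least $d(y,y')$. As $p\notin A_0$, neither $p(y)$ nor $p(y')$ is a tip. So $\rho(p(y),p(y'))\le d(y,y')$, by (S2) and \eqref{eq_rho}.

If exactly one is a link, the rest of the segment joins $V_2$ to $A_0$ inside $A_2$. The length is then at least $t+2r\ge2r+1$, which bounds all values of $d$ and $\rho$.

If both are links, then $y,y'\in V_1$ and the length is at least $2t$. Admissibility gives both inequalities.
\end{proof}

\begin{ntn}
With $V_1=V_2=\emptyset$ we get amalgamation and joint embedding, so Fact~\ref{fct_fraisse} applies. Let $T_n$ be the resulting theory. From now on $\Mon$ is its monster model.
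\end{ntn}

\begin{thm}\label{thm_nsopn}
$T_n$ is $NSOP_{2^{n+1}+1}$.
\end{thm}
\begin{proof}
Let $K$ be a $(2r+1)$-gon. Take its sides as pieces, with no links. By Corollary~\ref{cor_gon}, it is enough to check (a) and (b) of Proposition~\ref{prp_glue}. Recall that any $2r$ sides can be lifted to $H$.

A walk violating (a) has length less than $2r$, so it has at most $2r-1$ steps. Choose a side for each step, and add the given side containing the two ends. Lifting these at most $2r$ sides contradicts the triangle inequality in $H$.

Now suppose that a walk from $y$ to $y'$ violates (b) for the map $p$. Then $y\ne y'$. Let $e$ count the non-tips among $p(y),p(y')$. By \eqref{eq_rho}, the walk has at most $2r-e$ steps. Choose a side for each step. If $p(y)$ is a tip, then the side of the first step already contains $p=\tau(y)$. Otherwise add a side containing $y$ and $p$. Do the same for $y'$. We have used at most $2r$ sides, so they lift to $H$. Applying (S2) to each step of the lifted walk shows that its length is at least $\rho(p(y),p(y'))$, a contradiction.
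\end{proof}

\begin{thm}\label{thm_eth}
In $T_n$, the relation $\ind^n$ is not symmetric, not right transitive and not left transitive.
\end{thm}
\begin{proof}
Choose $M\prec N$ and a point $w\in N\setminus M$. Extend $N$ by two remote points $x,y$ with $d(x,y)=1$, and by a map $p$ with one leg $b$. Put
\[
p(y)=(b,r+1),\qquad p(x)=(b,r),\qquad p(w)=(b,1),
\]
and let $p$ send every other point to $o$. This is a space, and we embed it into $\Mon$ over $N$. The substructure generated by $My$ is $M\cup\{y,p,b\}$. Since $\tau(x)$ is undefined, no map of $\Mon$ sends $x$ to a tip.

\begin{clm}\label{clm_div}
For $0\le k\le n$, the formula $d(z,y)\le2^{n-k}$ $k$-$\eth$-divides over $M$.
\end{clm}
\begin{proof}
Extend $M\cup\{p\}$ by distinct legs $b_i$ of $p$ and by points $y_i$ $(i<\omega)$. Let the $y_i$ be remote over $M$ and at mutual distance $2r$, with $p(y_i)=(b_i,r+1)$. This gives an $M$-indiscernible sequence in $\tp(y/M)$. A point within distance $r$ of both $y_0$ and $y_1$ would give $\rho(p(y_0),p(y_1))\le2r$, by (S2). But two distinct tips are at distance $2r+1$. This proves the case $k=0$.

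If the claim holds for $k<n$, then every $k$-Morley sequence in $\tp(y/M)$ has $d(y_1,y_0)>2^{n-k}$. So no point is within distance $2^{n-k-1}$ of both $y_0$ and $y_1$.
\end{proof}

The next claim supplies the independence. Admissibility of subsets of $\Mon$ is understood in $\Mon$.

\begin{clm}\label{clm_nonfork}
Let $M'$ be a small model, and let $V^*\subseteq\Mon$ be $\Aut(\Mon/M')$-invariant and $r$-admissible over $M'$. Let $0\le k\le n$ and $t=2^{n-k}$. Let $c$ be a small tuple, $U$ a set of its coordinates, and $V\subseteq V^*$ a small set. If $U$ and $V$ are $t$-admissible over $M'$, then
\[
\Sigma(z,V)=\tp(c/M')(z)\cup\{d(z_u,v)\le t:u\in U,\ v\in V\}
\]
does not $k$-$\eth$-fork over $M'$. Here $z_u$ is the variable corresponding to $u$.
\end{clm}
\begin{proof}
By Proposition~\ref{prp_link}, $\Sigma(z,W)$ is consistent for every $t$-admissible set $W$. We argue by induction on $k$.

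For $k=0$, apply Proposition~\ref{prp_link} over $M'$ to $\Mon$ and a copy of the substructure generated by $M'c$, linking the copy of $U$ to all of $V^*$. The construction is canonical and $V^*$ is invariant. So we obtain an $M'$-invariant global type containing $\Sigma(z,V)$, and hence $\Sigma(z,V)$ does not fork.

Let $k>0$, so that $2t\le r$. Let $a$ be a small tuple extending an enumeration of $V$. For a sufficiently large cardinal $\kappa$, we choose realizations $a_\alpha$ $(\alpha<\kappa)$ of $\tp(a/M')$, containing copies $V_\alpha$ of $V$, such that
\[
a_\alpha\ind^{k-1}_{M'}a_{<\alpha},\qquad
d(v,v')\le2t\quad(v\in V_\alpha,\ v'\in V_\beta,\ \beta<\alpha).
\]
At stage $\alpha$, the set $\bigcup_{\beta<\alpha}V_\beta$ is contained in $V^*$ and has diameter at most $2t$. So it is $t$-admissible, and hence $2t$-admissible, as is $V$. Apply the induction hypothesis with $a$, $V$, $\bigcup_{\beta<\alpha}V_\beta$ in the roles of $c$, $U$, $V$. Remark~\ref{rmk_basic}(1) then gives $a_\alpha$.

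By the Erd\H os--Rado theorem, there is an $M'$-indiscernible sequence $\seq{a'_i:i<\omega}$ each of whose finite increasing subsequences has the type over $M'$ of an increasing subsequence of $\seq{a_\alpha:\alpha<\kappa}$. It is $(k-1)$-Morley. The union $W$ of the corresponding copies $V'_i$ of $V$ consists of remote points and has diameter at most $2t$, so it is $t$-admissible. Thus $\bigcup_i\Sigma(z,V'_i)=\Sigma(z,W)$ is consistent, and Fact~\ref{fct_nonfork} applies.
\end{proof}

\emph{Symmetry.} Let $V^*$ be the set of points which are remote over $M$ and are not sent to a tip by any map. It is invariant over $M$, it contains $x$, and it is $r$-admissible by \eqref{eq_rho}. Apply Claim~\ref{clm_nonfork} with $M'=M$, $k=n$, $c=y$, $U=\{y\}$ and $V=\{x\}$. We obtain $y'\equiv_My$ with $d(y',x)\le1$ and $y'\ind^n_Mx$. By Claim~\ref{clm_div}, $x\nind^n_My'$.

\emph{Transitivity.} Now let $V^*$ be the set of realizations of $\tp(y/N)$. If a map $q$ sends $v\in V^*$ to a tip, then $q=\tau(v)$, and this tip is on the leg containing $q(w)$. So no map sends two points of $V^*$ to distinct tips, and $V^*$ is $r$-admissible over $N$.

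Apply Claim~\ref{clm_nonfork} with $M'=N$, $k=n$, $U=\{x\}$, $V=\{y\}$, and with $c$ enumerating a model containing $N\cup\{x\}$. We obtain a model $N'\succ N$ and a point $x'\in N'$ such that
\begin{equation}\label{eq_trans}
x'\equiv_Nx,\qquad d(x',y)\le1,\qquad N'\ind^n_Ny .
\end{equation}
By Claim~\ref{clm_div}, $x'\nind^n_My$.

The type $\tp(x'/N)$ extends to the global type of a point remote over $\Mon$ at which $\tau$ is undefined. This global type is $M$-invariant, so $x'\ind^n_MN$. By \eqref{eq_trans} and Remark~\ref{rmk_basic}(1), there is a model $N''\supseteq N\cup\{y\}$ with $x'\ind^n_NN''$. But $x'\nind^n_MN''$, so right transitivity fails.

Since $N'\nind^n_My$, the failure of left transitivity follows from \eqref{eq_trans} and the last claim.

\begin{clm}
$N\ind^n_My$.
\end{clm}
\begin{proof}
Let $c$ be a small tuple containing $y$. Amalgamate a copy $C$ of the substructure generated by $Mc$ with $\Mon$ over $M$, using no links. This gives an $M$-invariant global extension of $\tp(c/M)$.

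Every walk from $C$ to $\Mon$ passes through $M$. The copy of $y$ is remote over $M$, and $2r\ge r+1$, so the formula in Fact~\ref{fct_ext} shows that it is remote over $\Mon$. The copy of $p$ sends all points of $M$ to $o$, so by the same formula it sends all points of $\Mon$ to $o$.

Take a Morley sequence of this global type, and let $y_i,p_i,b_i$ be the copies of $y,p,b$. Then $E=M\cup\{y_i,p_i,b_i:i<\omega\}$ is a substructure, with $d(y_i,y_j)=2r$ and $p_i(y_j)=o$ for $i\ne j$.

Let $N^*$ be a copy of $N$ over $M$ with $N^*\cap E=M$, and let $w^*$ be the copy of $w$. Make $N^*\cup E$ a space as follows. Every $y_i$ is remote over $N^*$, we put $p_i(w^*)=(b_i,1)$, and $p_i$ sends the other points of $N^*$ to $o$. Then $E$ is a substructure, and each $N^*\cup\{y_i,p_i,b_i\}$ is a substructure isomorphic over $M$ to $N\cup\{y,p,b\}$. After embedding into $\Mon$ over $E$, we have $N^*y_i\equiv_MNy$ for all $i$.

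Invariant Morley sequences are $(n-1)$-Morley, so Fact~\ref{fct_nonfork} gives the claim.
\end{proof}
This completes the proof of the theorem.
\end{proof}

\begin{cor}
Symmetry of Conant-independence is strictly stronger than $NSOP_4$. For every $n\ge1$, none of symmetry, right transitivity and left transitivity of $n$-$\eth$-independence is equivalent to $NSOP_{2^{n+1}+1}$. Both statements remain true within the class of $\omega$-categorical theories.
\end{cor}
\begin{proof}
The first statement follows from \cite{Mu2} and Theorems~\ref{thm_nsop4} and~\ref{thm_asym}. The second follows from Theorems~\ref{thm_nsopn} and~\ref{thm_eth}.
\end{proof}

\end{document}
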